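\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\WC}{WC}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Med}{Med}
\newcommand{\lpMed}{\Med_{\mathrm{loc}}^{p}}

\begin{document}

\centerline{\Large\bf A short proof of the characterization}
\smallskip
\centerline{\Large\bf of graphs with $G^p$-connected medians}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} A median of a vertex-weighted graph $G$ is a vertex whose total weighted distance to the other vertices is smallest. B\'en\'eteau, Chalopin, Chepoi, and Vax\`es (2022) proved that the median sets of $G$ are always connected in the power $G^p$ exactly when local medians in $G^p$ are always global, and exactly when all median functions are $p$-weakly convex. We give a short self-contained proof of their theorem, with all seven of its equivalent conditions, for every $p\ge 1$ and for finite and infinite graphs. The hardest step of the original proof, the passage from local to global convexity, is reduced to one extremal choice: we minimize the area under the function over geodesic strings whose steps are allowed to have length $2p$.
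}

\section{Introduction}
The median problem is a basic problem of location theory~\cite{Ha}. Given nonnegative weights $\pi$ on finitely many vertices of a graph $G$, one looks for the vertices minimizing the \emph{median function} $F_\pi(x)=\sum_a\pi(a)d(a,x)$. In general nothing can be said about the subgraph that these vertices induce~\cite{Sl}, and local search may fail to find them. Bandelt and Chepoi~\cite{BaCh} showed that the two difficulties disappear together. All median sets of $G$ are connected if and only if all local medians are global, and this happens if and only if each median function is convex along some shortest path between any two vertices.

B\'en\'eteau, Chalopin, Chepoi, and Vax\`es~\cite[Theorem~18]{BCCV} extended this equivalence from $G$ to its powers $G^p$. Shortest paths are then replaced by \emph{$p$-geodesics}, which follow a shortest path in steps of length at most $p$. They also showed that the case $p=2$ includes chordal graphs, graphs with convex balls, and bipartite absolute retracts. Their theorem has since been applied to the axiomatics of medians~\cite{BCCV_abc}, and the notions behind it to the center problem~\cite{CCDDV}.

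Most of the proof in~\cite{BCCV}, which is the only one that we know of, is devoted to a local-to-global principle: convexity along $p$-geodesics need only be tested on pairs at distance between $p+1$ and $2p$. (For a statement of this kind in geodesic spaces, see~\cite[Lemma~2.4]{LiNa}.) When $p=1$, Bandelt and Chepoi~\cite[Lemma~1]{BaCh} take a shortest path on which the sum of the function is smallest, and exchange one vertex. When $p\ge2$, such an exchange can create a step longer than $p$, as observed in~\cite[Remark~13]{BCCV}. That paper therefore combines an induction on the distance with the analysis of a minimal counterexample, first for peakless functions (Theorem~11 and Lemma~12) and then, with additional slope estimates, for convex functions (Theorem~16 and Lemma~17). Two successive modifications of the weights and a rounding argument complete the proof.

\subsection*{Our results}
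We prove the whole of~\cite[Theorem~18]{BCCV}, together with the two local criteria used in its applications, as Theorem~\ref{main} below. The proof has two ingredients and quotes no earlier result.

The first ingredient, and the main simplification, is a direct proof of the local-to-global principle (Theorem~\ref{ltg}). We return to the extremal idea of Bandelt and Chepoi with two changes. We replace the sum by an area, which allows us to compare strings with different numbers of vertices, and we minimize over $2p$-geodesics instead of $p$-geodesics. Inserting one vertex then shows that the optimal string is a $p$-geodesic, and deleting one vertex shows that the function is convex on it.

The second ingredient (Lemma~\ref{tilt}) puts large weights at the two ends of an interval on which convexity fails. This device is taken from~\cite[Lemma~2]{BaCh} and~\cite[Lemma~19]{BCCV}. We make the weights rational beforehand and leave the difference of the two added weights as a parameter. One computation then treats median sets, local medians, and integer weights at the same time.

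\section{Definitions}

We keep the terminology of~\cite{BCCV}. Throughout, $p\ge1$ is an integer.

\subsection{Graphs}
The graph $G=(V,E)$ is simple and connected, with shortest-path distance $d$. It may be infinite and may have vertices of infinite degree. In the \emph{power} $G^p$, two distinct vertices are adjacent when their distance in $G$ is at most $p$. The \emph{interval} between $u$ and $v$ is $I(u,v)=\{x: d(u,x)+d(x,v)=d(u,v)\}$, and $I^\circ(u,v)=I(u,v)\setminus\{u,v\}$. A set $S\subseteq V$ is \emph{$p$-isometric} if it meets $I^\circ(u,v)$ whenever $u,v\in S$ and $d(u,v)>p$.

A \emph{geodesic string} from $u$ to $v$ is a sequence $P=(u=w_0,\ldots,w_n=v)$ of distinct vertices that appear in this order on a shortest $(u,v)$-path. It is a \emph{$q$-geodesic} if $d(w_i,w_{i+1})\le q$ for all $i$. We obtain another geodesic string if we delete an inner vertex of $P$, or if we insert a vertex of $I^\circ(w_i,w_{i+1})$ between $w_i$ and $w_{i+1}$.

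\subsection{Functions}\label{functions}
Let $f:V\to\mathbb R$. A triple $(x,w,y)$ with $w\in I^\circ(x,y)$ is \emph{convex} for $f$ if
\begin{equation}\label{chord}
f(w)\le \frac{d(w,y)}{d(x,y)}\,f(x)+\frac{d(x,w)}{d(x,y)}\,f(y).
\end{equation}
It is \emph{peakless}, a notion going back to Busemann~\cite{Bu}, if $f(w)<\max\{f(x),f(y)\}$ or $f(x)=f(w)=f(y)$. The coefficients in~\eqref{chord} are positive and sum to $1$, so convex triples are peakless.

The function $f$ is \emph{convex} (\emph{peakless}) on a geodesic string $P=(u=w_0,\ldots,w_n=v)$ if all triples $(w_i,w_j,w_k)$ with $i<j<k$ are convex (peakless). Let $f_P$ be the function on $[0,d(u,v)]$ that interpolates linearly between the consecutive points $(d(u,w_i),f(w_i))$. If all triples $(w_{i-1},w_i,w_{i+1})$ are convex, then the slopes of $f_P$ are nondecreasing, and so $f$ is convex on $P$.

We call $f$ \emph{$p$-weakly convex} (\emph{$p$-weakly peakless}) if any two vertices are joined by a $p$-geodesic on which $f$ is convex (peakless). Condition $\WC(x,y)$ says that some triple $(x,w,y)$ with $w\in I^\circ(x,y)$ is convex, and condition $\WP(x,y)$ says that some such triple is peakless. We call $f$ \emph{locally $p$-weakly convex} (\emph{locally $p$-weakly peakless}) if $\WC(x,y)$ (respectively, $\WP(x,y)$) holds whenever $p<d(x,y)\le2p$.

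A \emph{profile} is a function $\pi:V\to[0,\infty)$ with finite support $\supp(\pi)$, and an \emph{integer profile} is a profile with integer values. Its \emph{median function} is $F_\pi(x)=\sum_a\pi(a)d(a,x)$, and its \emph{median set} $\Med(\pi)$ is the set of minimizers of $F_\pi$. The set $\lpMed(\pi)$ of \emph{local medians in $G^p$} consists of the vertices $u$ such that $F_\pi(u)\le F_\pi(x)$ whenever $d(u,x)\le p$.

Infinite graphs require only the following observation. For $x\in I(u,v)$, the distance $d(a,x)$ is an integer between $0$ and $d(a,u)+d(u,v)$. Therefore:
\begin{enumerate}
\item[(F)] if $A\subseteq V$ is finite, then the vector $(d(a,x))_{a\in A}$ takes finitely many values as $x$ ranges over $I(u,v)$.
\end{enumerate}
In particular, a median function takes finitely many values on each interval.

\section{From local to global convexity and peaklessness}

This section concerns general functions on $G$. The characterization in Section~\ref{medians} uses only its first subsection.

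\subsection{$p$-Weakly convex functions}
The next statement is the difficult implication of~\cite[Theorem~16]{BCCV}. Its finiteness hypothesis is automatic for all functions on a locally finite graph, and for median functions on any graph; see also Remark~\ref{infinite}.

\begin{theorem}\label{ltg}
Let $f:V\to\mathbb R$ take finitely many values on each interval. If $f$ is locally $p$-weakly convex, then $f$ is $p$-weakly convex.
\end{theorem}

\begin{proof}
Fix $u,v\in V$. Among the $2p$-geodesics from $u$ to $v$, choose $P=(w_0,\ldots,w_n)$ with the smallest signed area $\int_0^{d(u,v)}f_P$ and, subject to this, with the most vertices. This is possible because there are only finitely many functions $f_P$ and $n\le d(u,v)$.

Suppose that $d(w_i,w_{i+1})>p$ for some $i$. Insert the vertex given by $\WC(w_i,w_{i+1})$. The new point lies on or below the graph of $f_P$, so we get a $2p$-geodesic with no larger area and with more vertices, a contradiction. Thus $P$ is a $p$-geodesic.

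Suppose that some triple $(w_{i-1},w_i,w_{i+1})$ is not convex. Delete $w_i$. Since $P$ is a $p$-geodesic, the result is a $2p$-geodesic. Its area is smaller, because the deleted point was strictly above the chord joining its two neighbors. This is again a contradiction, so $f$ is convex on $P$.
\end{proof}

\subsection{$p$-Weakly peakless functions}
The corresponding implication of~\cite[Theorem~11]{BCCV} follows by an increasing change of scale, as in~\cite[Remark~1]{BaCh} for $p=1$.

\begin{corollary}\label{peakless}
Let $f:V\to\mathbb R$ take finitely many values on each interval. If $f$ is locally $p$-weakly peakless, then $f$ is $p$-weakly peakless.
\end{corollary}

\begin{proof}
Fix $u,v\in V$. Let $g=e^{\lambda f}$, where $\lambda>0$ is so large that $2p\,g(a)\le g(b)$ for all $a,b\in I(u,v)$ with $f(a)<f(b)$. When $d(x,y)\le2p$, both coefficients in~\eqref{chord} are at least $1/(2p)$. Hence a triple $(x,w,y)$ in $I(u,v)$ with $d(x,y)\le 2p$ that is peakless for $f$ is convex for $g$. The proof of Theorem~\ref{ltg} uses $\WC(x,y)$ only when $I(x,y)\subseteq I(u,v)$, so it gives a $p$-geodesic from $u$ to $v$ on which $g$ is convex. On this string $g$ is peakless, and therefore so is $f$.
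\end{proof}

\begin{remark}\label{infinite}
No finiteness hypothesis is stated in~\cite[Theorems~11 and~16]{BCCV}, but the proofs there also select minimizers in intervals, and some hypothesis is necessary. Take two cliques $\{u,x_1,x_3,\ldots\}$ and $\{v,x_2,x_4,\ldots\}$, add all edges $x_jx_{j+1}$, and set $f(u)=f(v)=0$ and $f(x_j)=2^{-j}$. Each pair at distance $2$ can be written as $y,x_j$ with $x_{j+1}$ a common neighbor, and $2f(x_{j+1})\le f(y)+f(x_j)$. Thus $f$ is locally $1$-weakly convex. It is not even $1$-weakly peakless, since $d(u,v)=3$ and $f>0$ on $I^\circ(u,v)$.
\end{remark}

\section{Graphs with $G^p$-connected medians}\label{medians}

We now prove the characterization. Conditions (1)--(7) are those of~\cite[Theorem~18]{BCCV}, and (8) and (9) are the local forms of (3) and (4).

\begin{theorem}\label{main}
Let $G$ be a connected graph, finite or infinite, and let $p\ge1$ be an integer. The following statements are equivalent:
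\begin{enumerate}[(1)]
\item $\lpMed(\pi)=\Med(\pi)$ for every integer profile $\pi$;
\item $\lpMed(\pi)=\Med(\pi)$ for every profile $\pi$;
\item every median function is $p$-weakly convex;
\item every median function is $p$-weakly peakless;
\item every level set $\{x:F_\pi(x)\le\alpha\}$ of a median function is $p$-isometric;
\item every median set is $p$-isometric;
\item every median set induces a connected subgraph of $G^p$;
\item every median function is locally $p$-weakly convex;
\item every median function is locally $p$-weakly peakless.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show what a failure of convexity produces.

\begin{lemma}\label{tilt}
Suppose that $d(u,v)\ge2$ and that a median function $F_\pi$ violates $\WC(u,v)$. Then there are integer profiles $\rho$ and $\rho'$ such that
\[
\Med(\rho)=\{u,v\}\qquad\text{and}\qquad \{x\in V: F_{\rho'}(x)<F_{\rho'}(u)\}=\{v\}.
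\]
\end{lemma}

\begin{proof}
Put $k=d(u,v)$, and for $x\ne u$ consider the slope $s(x)=(F_\pi(x)-F_\pi(u))/d(u,x)$. The failure of $\WC(u,v)$ means that
\[
s(x)>s(v)\quad\text{for all }x\in I^\circ(u,v).
\]
These are strict linear inequalities in the positive weights $\pi(a)$, $a\in\supp(\pi)$. By (F) with $A=\supp(\pi)\cup\{u\}$, only finitely many of them are distinct. They therefore survive a small perturbation of these weights, and we may assume that $\pi$ is rational.

For a rational number $t$, choose an integer $M>F_\pi(u)+(k+1)|t|$. Let $\pi_t$ be the rational profile obtained from $\pi$ by adding weight $M-t>0$ at $u$ and weight $M$ at $v$. Then
\[
F_{\pi_t}(x)=F_\pi(x)+(M-t)\,d(u,x)+M\,d(x,v).
\]
If $x\notin I(u,v)$, then $d(u,x)+d(x,v)\ge k+1$, whence
\[
F_{\pi_t}(x)\ge(M-|t|)(k+1)>F_\pi(u)+Mk=F_{\pi_t}(u).
\]
If $x\in I(u,v)\setminus\{u\}$, then $d(u,x)+d(x,v)=k$, whence
\[
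F_{\pi_t}(x)-F_{\pi_t}(u)=(s(x)-t)\,d(u,x).
\]
For $t=s(v)$, this difference is positive on $I^\circ(u,v)$ and zero at $v$. For $t=\min\{s(x):x\in I^\circ(u,v)\}$, it is nonnegative on $I^\circ(u,v)$ and negative at $v$. Clearing denominators in these two profiles gives $\rho$ and $\rho'$.
\end{proof}

\emph{Each of {\rm(1)}, {\rm(7)}, and {\rm(9)} implies {\rm(8)}.} If (8) fails, then Lemma~\ref{tilt} applies to a pair with $p<d(u,v)\le2p$. The set $\Med(\rho)=\{u,v\}$ is disconnected in $G^p$ and $F_\rho$ violates $\WP(u,v)$, so (7) and (9) fail. Moreover, $u\in\lpMed(\rho')\setminus\Med(\rho')$, so (1) fails.

\emph{Condition {\rm(8)} implies all the others.} It implies (3) by Theorem~\ref{ltg} and (F), and hence (4), because convex triples are peakless. Let $\pi$ be a profile, let $d(u,v)>p$, and let $w$ be the second vertex of a $p$-geodesic from $u$ to $v$ on which $F_\pi$ is peakless. Then
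\[
w\in I^\circ(u,v),\qquad d(u,w)\le p,\qquad (u,w,v)\text{ is peakless for }F_\pi.
\]
This gives (9). It gives (5) because $F_\pi(w)\le\max\{F_\pi(u),F_\pi(v)\}$. It also shows that $F_\pi(v)<F_\pi(u)$ forces $F_\pi(w)<F_\pi(u)$. Thus a vertex that is not a median always has a better vertex within distance $p$, which gives (2) and hence (1). Finally, (6) follows from (5) because median sets are level sets, and (7) follows from (6) by induction on the distance between two medians.
\end{proof}

\section{Conclusion}
The characterization of graphs with $G^p$-connected medians comes from an extremal choice of a string and from adding weights at two vertices. The proof of Theorem~\ref{ltg} also explains the range $p<d(x,y)\le2p$ in the local conditions: these are the long steps that can arise when one vertex is deleted from a $p$-geodesic. Since Lemma~\ref{tilt} produces integer profiles, every condition of Theorem~\ref{main} may be restricted to integer profiles without changing the class of graphs.

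We have not revisited the recognition algorithm of~\cite{BCCV} or its results on particular classes of graphs. They can be based on conditions (8) and (9) as before.

\end{document}
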